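# A short proof of the Cauchy, Taylor and Laurent theorems for holomorphic Cliffordian functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laville and Ramadanoff proved a Cauchy formula and Taylor and Laurent expansions for solutions of $D\Delta^m f=0$ in $\mathbb R^{2m+2}$. We give a short proof that uses only calculus. The one-variable Taylor formula, applied to the heat flow, produces the kernel $x^{-1}$ and its constant in one step. Both expansions then follow from a geometric series, without boundary integrals. As a complement, we show that the coefficients can be chosen so that the multiple series converge absolutely, term by term, on the whole ball or annulus.

## 1. The theorem

Fix an integer $m\ge0$ and put $n=2m+2$. Let $\mathcal A=\mathbb R_{0,2m+1}$ be the Clifford algebra with generators $e_1,\dots,e_{2m+1}$ and relations $e_ie_j+e_je_i=-2\delta_{ij}$. Put $e_0=1$, identify $x\in\mathbb R^n$ with $\sum x_ie_i$, and write $x^*=x_0-\sum_{i\ge1}x_ie_i$. Then $x^{-1}=x^*/|x|^2$ for $x\neq0$.

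For $a\in\mathcal A$, let $|a|$ be the operator norm of left multiplication by $a$ in the standard Euclidean structure of $\mathcal A$. This norm is submultiplicative and agrees with the usual length on $\mathbb R^n$.

Write
$$Df=\sum e_i\,\partial_if,\qquad fD=\sum(\partial_if)\,e_i,\qquad D^*f=\sum e_i^*\,\partial_if,$$
$$Lf=D\Delta^mf,\qquad fL=(\Delta^mf)D.$$
We have $DD^*=D^*D=\Delta$, and $(D^*w)D=\Delta w$ for real-valued $w$. On any open set $U$, integration by parts gives
$$\int u\,(Lg)=-\int(uL)\,g\qquad\bigl(u\in C^\infty(U,\mathcal A),\ g\in C_c^{2m+1}(U,\mathcal A)\bigr).\tag{1}$$

A function $f$ of class $C^{2m+1}$ is (left) *holomorphic Cliffordian* if $Lf=0$. We call it a *solution* for short, and a *two-sided solution* if also $fL=0$.

The functions $P_\alpha$ and $S_\beta$ of [1], for multi-indices $\alpha\ne0$ and $\beta$ in $\mathbb N^n$, are the coefficients in
$$(\lambda x)^k\lambda=\sum_{|\alpha|=k+1}P_\alpha(x)\lambda^\alpha,\qquad
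(x^{-1}\lambda)^kx^{-1}=\sum_{|\beta|=k}S_\beta(x)\lambda^\beta.\tag{2}$$
Here $k\ge0$, $\lambda\in\mathbb R^n$ and $\lambda^\alpha=\prod\lambda_i^{\alpha_i}$. Multiplying out gives exactly the sums over distinguishable permutations by which they are defined in [1]. Finally, set
$$\varepsilon=\frac{2(-1)^m}{m!\,(4\pi)^{m+1}}.$$

**Theorem 1** (Laville–Ramadanoff [1, §§5–9]).

**(a)** *The $P_\alpha$ are two-sided solutions on $\mathbb R^n$, and the $S_\beta$ are two-sided solutions on $\mathbb R^n\setminus\{0\}$. They include all integer powers of $x$.*

**(b) Laurent expansion.** *Let $f$ be a solution on $r<|x|<R$, where $0\le r<R\le\infty$. There are $c_\alpha,d_\beta\in\mathcal A$ such that, throughout this annulus,*
$$f(x)=\sum_{k=0}^\infty\ \sum_{|\beta|=k}S_\beta(x)d_\beta+\sum_{k=1}^\infty\ \sum_{|\alpha|=k}P_\alpha(x)c_\alpha .$$
*Both series in $k$ converge absolutely and uniformly on compact subsets.*

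**(c) Taylor expansion.** *If $f$ is a solution on the ball $|x|<R$, the same holds on that ball with the first series omitted. Every polynomial solution is a finite right linear combination of the $P_\alpha$.*

**(d) Cauchy formula.** *Let $\Omega$ be a bounded open set with $C^1$ boundary and outer unit normal $\nu=\sum\nu_ie_i$. Let $f\in C^{2m+1}(\overline\Omega,\mathcal A)$, $x\in\Omega$ and $N(y)=\varepsilon(y-x)^{-1}$. Then*
$$\begin{aligned}
f(x)={}&\int_{\partial\Omega}(\Delta^mN)\,\nu f\,d\sigma-\int_\Omega N\,(Lf)\,dy\\
&+\sum_{k=1}^m\int_{\partial\Omega}\Bigl[(\Delta^{m-k}N)(\partial_\nu D\Delta^{k-1}f)-(\partial_\nu\Delta^{m-k}N)(D\Delta^{k-1}f)\Bigr]d\sigma .
\end{aligned}$$
*For a solution, the volume integral vanishes.*

Expansions about other centres follow by translation. In [1], part (b) is stated for a punctured ball and part (d) for a ball.

The constant printed in [1, §6] is $(m+1)\varepsilon$. The extra factor is a slip, as the preceding computation there gives $\varepsilon$. The word "basis" in [1, §5] must be read as "spanning set", which is what [1, §8] proves: the constant polynomials $P_\alpha=e_i$ are already right linearly dependent.

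## 2. Previous proofs and what is new

The theorem was announced in [2] and proved in [1]. The later papers [3, 4] quote it. The proof in [1], the only proof of the full statement that I know of, has five components.

1. A Fueter-type lemma, proved by two inductions, shows that the powers of $x$ are solutions. The $P_\alpha$ are then related to derivatives of powers. The exact relation is triangular and is given in [4, Proposition 5].
2. The Borel–Pompeiu formula for $D$ is quoted from [5].
3. The iterated Laplacians of $\log|x|$ are computed, to identify $\Delta^mx^{-1}$ with a multiple of the monogenic Cauchy kernel.
4. Green's formula is applied $m$ times to singular kernels, which gives (d).
5. The kernel series is differentiated termwise, up to $2m$ times, and inserted in the $2m+1$ boundary integrals.

There are also related general results. Ryan [6] develops function theory for iterated Dirac operators. Begehr [7] obtains integral formulas for products of powers of the Dirac and Laplace operators by iterating the first-order formula. Harvey and Polking [8] give Laurent expansions for homogeneous scalar elliptic operators in terms of a given fundamental solution. Their theorem does not identify the kernel $x^{-1}$ or expand the regular part in the $P_\alpha$.

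**The new proof is simpler in three ways.**

- Components 2 and 3 are replaced by one elementary integral in one variable. No previously known fundamental solution or Cauchy formula is used, and no iterated Laplacian is computed.
- Component 1 disappears. The $P_\alpha$ and $S_\beta$ are solutions for the same reason: they are Taylor coefficients of the kernel.
- The expansions no longer depend on components 4 and 5. Each coefficient is a single integral, and no series is differentiated. Part (d) becomes a separate corollary, obtained by applying the divergence theorem once to a nonsingular field.

The proof also shows why one set of coefficients serves on the whole punctured ball, a point not discussed in [1].

The tools are classical. Writing a potential kernel as a superposition of Gaussians is familiar from Riesz and Bessel potentials [9, Ch. V]. Replacing a contour by a cutoff function is standard for elliptic equations [10, §4.4]. The geometric series is that of [1]. The description of the $S_\beta$ as derivatives of $x^{-1}$ appears in [3], and the monomials $(\lambda x)^k\lambda$ are studied in [4]. The contribution is the direct route through these tools, together with Theorem 2 in Section 4, which to my knowledge is new.

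## 3. Proof of Theorem 1

**Lemma.** *For $g\in C_c^{2m+1}(\mathbb R^n,\mathcal A)$ and $x\in\mathbb R^n$,*
$$g(x)=\varepsilon\int(x-y)^{-1}\,Lg(y)\,dy.\tag{3}$$

*Proof.* By translation, take $x=0$. Let
$$G_t(y)=(4\pi t)^{-m-1}e^{-|y|^2/4t}$$
be the heat kernel of $\mathbb R^n$, and put $u(t)=\int G_t\,g$. Then $u(0+)=g(0)$. Since $\partial_tG_t=\Delta G_t=(D^*G_t)D$ and $D^*G_t=-y^*G_t/2t$, integration by parts gives
$$u^{(j)}(t)=\int G_t\,\Delta^jg\quad(0\le j\le m),\qquad u^{(m+1)}(t)=\frac1{2t}\int G_t\,y^*\,Lg .$$
For $j\le m$, the function $u^{(j)}$ is therefore bounded, and it is $O(t^{-m-1})$ as $t\to\infty$. So the Taylor sum
$$T(t)=\sum_{j=0}^m\frac{(-t)^j}{j!}\,u^{(j)}(t)$$
satisfies $T(0+)=g(0)$ and $T(\infty)=0$. Its derivative telescopes:
$$T'(t)=\frac{(-t)^m}{m!}\,u^{(m+1)}(t)=\varepsilon\int\frac{e^{-|y|^2/4t}}{4t^2}\,y^*\,Lg(y)\,dy .$$
Integrate over $t>0$, using $\int_0^\infty e^{-|y|^2/4t}\,\frac{dt}{4t^2}=|y|^{-2}$. Fubini's theorem applies because $|y|^{-1}$ is locally integrable. We obtain $-g(0)=\varepsilon\int y^{-1}Lg$. ∎

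### Proof of (a)

For $g\in C_c^\infty(\mathbb R^n\setminus\{0\})$, formulas (3) and (1) give $0=g(0)=\varepsilon\int(y^{-1}L)\,g$. Hence $y^{-1}L=0$ away from $0$. Since $y^{-1}=D^*\log|y|$, both $Ly^{-1}$ and $y^{-1}L$ equal $\Delta^{m+1}\log|y|$. Thus $y^{-1}$ is a two-sided solution.

For $k\ge0$ put
$$K_k(x,y)=(y^{-1}x)^ky^{-1},\qquad K_{-k-1}(x,y)=K_k(y,x).$$
Then $|K_k(x,y)|\le|x|^k|y|^{-k-1}$ for every $k\in\mathbb Z$, and the geometric series gives
$$(y-x)^{-1}=\sum_{k\ge0}K_k(x,y)\quad(|x|<|y|),\qquad
(x-y)^{-1}=\sum_{k<0}K_k(x,y)\quad(|y|<|x|).\tag{4}$$

In particular, $k!\,K_k(x,y)=\partial_t^k(y-tx)^{-1}\big|_{t=0}$ for $k\ge0$. As $L$ is homogeneous with constant coefficients, $(y-tx)^{-1}$ is a two-sided solution both in $x$ and in $y$. Derivatives commute, so **every $K_k$ is a two-sided solution in each variable**, wherever it is defined. The left sides of (2) are $K_k(x,\lambda^{-1})$ and $K_k(\lambda,x)$. Comparing coefficients in $\lambda$ proves (a). ∎

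### Proof of (b)

Call a smooth real function $\chi$ a *step* if, for some $r<a<b<R$, it equals $0$ for $|y|\le a$ and $1$ for $|y|\ge b$. Then $L(\chi f)$ is continuous and supported in the *shell* $a\le|y|\le b$. Define
$$f_k(x)=\varepsilon\int K_k(x,y)\,L(\chi f)(y)\,dy\qquad(k\in\mathbb Z).\tag{5}$$
This does not depend on the step. Indeed, if $\tilde\chi$ is another step, then $(\chi-\tilde\chi)f$ has compact support in the annulus. The difference of the two integrals vanishes by (1), because $K_k(x,\cdot)L=0$.

Let $Q$ be a compact subset of the annulus. Choose a step $\chi_-$ with shell in $|y|<\min_Q|x|$ and a step $\chi_+$ with shell in $|y|>\max_Q|x|$. The function $g=(\chi_--\chi_+)f$ has compact support in the annulus and equals $f$ on $Q$. For $x\in Q$, formulas (3) and (4) give
$$\begin{aligned}
f(x)&=\varepsilon\int(x-y)^{-1}L(\chi_-f)\,dy+\varepsilon\int(y-x)^{-1}L(\chi_+f)\,dy\\
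&=\sum_{k<0}f_k(x)+\sum_{k\ge0}f_k(x).
\end{aligned}\tag{6}$$
For $x\in Q$ and $y$ in the relevant shell, we have $|K_k(x,y)|\le C\theta^{|k|}$ with fixed $C$ and $\theta<1$. This justifies termwise integration and gives absolute and uniform convergence on $Q$.

Now fix any one step $\chi$ and insert (2) in (5). Then (6) is the required expansion, with
$$c_\alpha=\varepsilon\int(y^{-1})^\alpha\,L(\chi f)\,dy,\qquad d_\beta=\varepsilon\int y^\beta\,L(\chi f)\,dy .$$
These coefficients do not depend on $Q$. ∎

### Proof of (c)

Repeat the argument with $r=0$, with $Q$ any compact subset of the ball, and with $\chi_-$ replaced by the constant $1$. Then $g$ has compact support in the ball, and the first integral in (6) is zero. Hence $f=\sum_{k\ge0}f_k$.

If $f$ is a polynomial, the identity $f(tx)=\sum_{k\ge0}t^kf_k(x)$ shows that $f_k=0$ for $k>\deg f$. ∎

### Proof of (d)

Choose $\varphi\in C_c^\infty(\Omega,\mathbb R)$ equal to $1$ near $x$. Put $v=(1-\varphi)f$ and
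$$J_i=(\Delta^mN)\,e_iv+\sum_{k=1}^m\Bigl[(\Delta^{m-k}N)(\partial_iD\Delta^{k-1}v)-(\partial_i\Delta^{m-k}N)(D\Delta^{k-1}v)\Bigr].$$
Since $v$ vanishes near $x$, each $J_i$ is $C^1$ on $\overline\Omega$. With $W_k=(\Delta^{m-k}N)(D\Delta^kv)$, the product rule gives
$$\sum_i\partial_iJ_i=(NL)\,v+W_0+\sum_{k=1}^m(W_k-W_{k-1})=N\,(Lv).$$
By the divergence theorem, and by (3) applied to $\varphi f$,
$$\int_{\partial\Omega}\sum_i\nu_iJ_i\,d\sigma=\int_\Omega N\,(Lf)-\int_\Omega N\,\bigl(L(\varphi f)\bigr)=\int_\Omega N\,(Lf)+f(x).$$
As $v=f$ near $\partial\Omega$, this is (d). The proof of Theorem 1 is complete. ∎

## 4. Complement: summation in any order

In Theorem 1, as in [1, §8], terms are grouped by degree. Such grouping can matter. For example, the monomial expansion of $1/(1-x_0-ix_1)$ converges absolutely only for $|x_0|+|x_1|<1$, although the function is holomorphic in the unit disc. Here the freedom in choosing the coefficients lets us remove the grouping without shrinking the domain.

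**Theorem 2.** *In Theorem 1(b), the coefficients can be chosen so that*
$$\sum_\beta|S_\beta(x)|\,|d_\beta|+\sum_\alpha|P_\alpha(x)|\,|c_\alpha|$$
*converges uniformly on compact subsets of the annulus. In Theorem 1(c), the same holds on the ball, with the first sum omitted.*

*Proof.* Let $\mathcal H_\ell$ be the space of real homogeneous polynomials $p=\sum p_\alpha\lambda^\alpha$ of degree $\ell$ with $\Delta^{m+1}p=0$. For any real polynomial write
$$\|p\|_F^2=\sum\alpha!\,p_\alpha^2,\qquad\|p\|_\infty=\max_{|\lambda|=1}|p(\lambda)|,$$
and let $\|p\|_2$ be its $L^2$ norm for normalized measure on the unit sphere.

*Step 1: comparison of norms.* Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$. We use the classical fact that the Hermite polynomials $e^{-\Delta/2}\lambda^\alpha$ are orthogonal in $L^2(\gamma)$, with squared norms $\alpha!$. Together with polar coordinates, it gives
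$$\|e^{\Delta/2}p\|_F=\|p\|_{L^2(\gamma)}=\kappa_\ell\|p\|_2\qquad(p\in\mathcal H_\ell),$$
where $\kappa_\ell>0$ does not depend on $p$.

The polynomial $e^{\Delta/2}p=\sum_{j\le m}\Delta^jp/(2^jj!)$ has top-degree part $p$. Also $\|\partial_iq\|_F\le\sqrt\ell\,\|q\|_F$ whenever $\deg q\le\ell$, so that $\|\Delta q\|_F\le n\ell\,\|q\|_F$. Hence
$$\|p\|_F\le\kappa_\ell\|p\|_2\le(1+n\ell)^m\|p\|_F .$$

Take a basis of $\mathcal H_\ell$ that is orthonormal for $\|\cdot\|_2$. The sum of its squares is rotation invariant, so on the sphere it equals $\dim\mathcal H_\ell\le(1+\ell)^n$. By Cauchy–Schwarz, $\|p\|_2\le\|p\|_\infty\le(1+\ell)^{m+1}\|p\|_2$. Therefore
$$\|p\|_F\le\kappa_\ell\|p\|_\infty\le M_\ell\|p\|_F,\qquad M_\ell=(1+\ell)^{m+1}(1+n\ell)^m.\tag{7}$$

*Step 2: representing a functional.* Let $\Lambda:\mathcal H_\ell\to\mathbb R$ be linear, with $|\Lambda p|\le B\|p\|_\infty$. By (7), there is $w\in\mathcal H_\ell$ with $\Lambda p=\sum\alpha!\,p_\alpha w_\alpha$ and $\|w\|_F\le BM_\ell/\kappa_\ell$. Put $a_\alpha=\alpha!\,w_\alpha$. Cauchy–Schwarz and (7) give
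$$\Lambda p=\sum p_\alpha a_\alpha,\qquad\sum|p_\alpha|\,|a_\alpha|\le\|p\|_F\|w\|_F\le BM_\ell\|p\|_\infty.\tag{8}$$
Taking components, the same holds for $\mathcal A$-valued $\Lambda$ and $p$, with $\Lambda$ extended left $\mathcal A$-linearly. The final bound acquires a constant factor depending only on $m$.

*Step 3: choice of coefficients.* For $k\in\mathbb Z$, put
$$B_k(\chi)=|\varepsilon|\int|y|^{-k-1}\,|L(\chi f)|\,dy,$$
and choose a step $\chi_k$ with $B_k(\chi_k)\le\inf_\chi B_k(\chi)+1/|k|!$. Let $\ell=|k+1|$ and define
$$\begin{aligned}
k\ge0:&\qquad\Lambda_kp=\varepsilon\int p(y^{-1})\,L(\chi_kf)\,dy,&\quad p^{x}(\lambda)&=(\lambda x)^k\lambda;\\
k<0:&\qquad\Lambda_kp=\varepsilon\int p(y)\,L(\chi_kf)\,dy,&\quad p^{x}(\lambda)&=(x^{-1}\lambda)^{\ell}x^{-1}.
\end{aligned}$$
In both cases $|\Lambda_kp|\le B_k(\chi_k)\|p\|_\infty$ on $\mathcal H_\ell$. Moreover, $\|p^x\|_\infty\le|x|^k$ and $f_k(x)=\Lambda_kp^x$.

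The components of $p^x$ belong to $\mathcal H_\ell$. Indeed, for $x\ne0$ this polynomial equals $x^{-1}K_\ell(\lambda,x^{-1})\,x^{-1}$ in the first case and $K_\ell(\lambda,x)$ in the second. Both are annihilated in $\lambda$ by the scalar operator $\Delta^{m+1}=D^*L$. The case $x=0$, $k\ge0$ follows by continuity.

By (2), the coefficients of $p^x$ are the $P_\alpha(x)$ or the $S_\beta(x)$. Take as $c_\alpha$ or $d_\beta$ the elements that (8) provides for $\Lambda_k$. They do not depend on $x$. The terms of degree $k$ still add up to $f_k(x)$, and their contribution to the series in Theorem 2 is at most a fixed constant times
$$M_{|k+1|}\,B_k(\chi_k)\,|x|^k.$$

On a compact set $Q$, compare $\chi_k$ with the steps used in (6), taking $\chi_+$ for $k\ge0$ and $\chi_-$ for $k<0$. This gives
$$B_k(\chi_k)\,|x|^k\le C'\theta^{|k|}+\frac{|x|^k}{|k|!}\qquad(x\in Q).$$
Since $M_\ell$ grows only polynomially, the sum over $k$ converges uniformly on $Q$. For the ball, only the indices $k\ge0$ are used. ∎
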